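\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[A short proof of stability of degenerate Fisher-KPP fronts]{A short proof of the spectral stability of diffusion-degenerate Fisher-KPP fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leyva and Plaza showed that sufficiently fast monotone fronts of Fisher-KPP equations with degenerate diffusion are spectrally stable in an exponentially weighted $L^2$-space. We derive their theorem from a single energy estimate. The weight is modified on a bounded set, so that the norm stays equivalent while the linearized operator becomes symmetric on a long interval. Monotonicity of the front controls the energy inside that interval, and the limits of the coefficients control it outside. The proof needs no partition of the spectrum, no regularization, no Fredholm theory and no decay rates.
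\end{abstract}

\maketitle

\section{Introduction}

This note concerns traveling fronts of the scalar equation
\begin{equation}\label{degRD}
u_t=(D(u)u_x)_x+f(u),\qquad x\in\R,\quad t>0.
\end{equation}
The diffusion coefficient $D\in C^2([0,1];\R)$ degenerates at the origin,
\begin{equation}\label{hypD}
D(0)=0,\qquad D>0\ \text{ on }(0,1],\qquad D'>0\ \text{ on }[0,1],
\end{equation}
and the reaction $f\in C^2([0,1];\R)$ is of Fisher-KPP type,
\begin{equation}\label{hypf}
f(0)=f(1)=0,\qquad f'(1)<0<f'(0),\qquad f>0\ \text{ on }(0,1).
\end{equation}
The model case is $D(u)=u$, $f(u)=u(1-u)$, which describes a logistically growing population whose motility increases with crowding.

S\'anchez-Gardu\~no and Maini \cite{SaMa94} found a threshold speed $c_*>0$, at which the traveling wave is sharp, such that every $c>c_*$ is the speed of a smooth monotone front $u=\varphi(x-ct)$. The linearization around such a front loses its ellipticity as $x\to+\infty$, so the usual description of the essential spectrum does not apply directly. Our purpose is to give a short proof of the following result.

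\begin{theorem}[Leyva and Plaza \cite{LeP20}]\label{mainthm}
Assume \eqref{hypD} and \eqref{hypf}, and let $\varphi$ be a monotone front of \eqref{degRD} whose speed satisfies
\begin{equation}\label{speed}
c>\max\Big\{\,c_*,\ \frac{f'(0)\sqrt{D(1)}}{\sqrt{f'(0)-f'(1)}}\,\Big\}.
\end{equation}
Then there is $a\in\R$ such that $\varphi$ is spectrally stable in $L^2_a=\{u: e^{ax}u\in L^2(\R;\C)\}$. In fact, one may take any $a$ such that
\begin{equation}\label{conda}
f'(0)-ac<0\qquad\text{and}\qquad D(1)a^2-ac+f'(1)<0.
\end{equation}
\end{theorem}

\begin{remark}
The exponents \eqref{conda} are the ones used in \cite{LeP20}. There the linearization is given the domain $H^2_a$ and treated as closed. It is only closable on that domain, so its spectrum has to be understood as that of its closure. No other closed realization contains $H^2_a$ in its domain; see Remarks \ref{remclosed} and \ref{remmax}.
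\end{remark}

The proof in \cite{LeP20} divides the spectrum into three sets. Eigenvalues are located by an energy identity, which is justified through an asymptotic integration of the spectral equation. The other two sets are handled by parabolic regularization with Fredholm index theory, and by singular sequences. The same scheme was later applied to Nagumo fronts by Leyva, L\'opez R\'ios and Plaza \cite{LLP22} and by Folino \emph{et al.} \cite{FHLP25}. Dalibard, L\'opez-Ruiz and Perrin \cite{DLP24} obtained a spectral gap and nonlinear stability for a porous medium model with large exponent. They work with the weight that makes the linearization symmetric. That weight grows doubly exponentially at $+\infty$, so their space is not $L^2_a$.

The energy identity of \cite{LeP20} involves the same symmetrizing weight, and its growth is the reason why the decay of eigenfunctions has to be studied there. Our observation is that \emph{this weight is needed only on a bounded interval}. The argument runs as follows.
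\begin{itemize}
\item[-] We use the symmetrizing weight on $[-2R,2R]$ and return to a multiple of $e^{ax}$ further out. The norm is equivalent to that of $L^2_a$, so the spectrum is unchanged. The modification can only lower the potential in the energy.
\item[-] The energy is nonpositive for functions supported in $[-2R,2R]$, because $\varphi_x$ does not vanish. It is nonpositive for functions supported in $\{|x|\ge R\}$, because the potential is nonpositive there. Splitting a function into two such pieces costs $O(R^{-2})$.
\item[-] This one estimate bounds the whole spectrum, and $R$ is arbitrarily large.
\end{itemize}

The tools are classical, and we prove what we use. Exponential weights for fronts go back to Sattinger \cite{Sat76}. Identity \eqref{jacobi} is Jacobi's ground state identity, used for this problem in \cite{LeP20,DLP24}. Identity \eqref{ims} is the IMS localization formula \cite[Section 3.1]{CFKS87}. The cutoff argument of Lemma \ref{lemspec} is of the kind used by Wienholtz \cite{Wie58} for essential self-adjointness. Optimizing over weights is also the idea behind Holland's formula for principal eigenvalues \cite{Hol78}. We are not aware of an earlier proof of Theorem \ref{mainthm} that combines them in this way.

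\subsection*{Plan of the paper}
Section \ref{secstructure} proves the one asymptotic property of the fronts that we need. Section \ref{secproblem} defines the operator and its spectrum. The energy estimate is in section \ref{secenergy}, and section \ref{secweighted} deduces Theorem \ref{mainthm} from it. Section \ref{secdiscuss} records two by-products that the proof does not depend on: a spectral gap, and a version valid for every $c>c_*$.

\section{Structure of the fronts}\label{secstructure}

From now on $x$ is the coordinate moving with the wave. As in \cite{SaMa94,LeP20}, a \emph{monotone front} with speed $c>c_*>0$ is a function $\varphi\in C^2(\R)$ such that
\begin{equation}\label{profile}
(D(\varphi)\varphi_x)_x+c\varphi_x+f(\varphi)=0,\quad \varphi_x<0,\quad \varphi(-\infty)=1,\quad\varphi(+\infty)=0.
\end{equation}
We write $p(x):=D(\varphi(x))$, so that $0<p\le D(1)$. Solving \eqref{profile} for $\varphi_{xx}$ shows that $\varphi\in C^3(\R)$. Also $p\in C^2(\R)$.

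\begin{lemma}\label{lemlimits}
The functions $\varphi_x$ and $\varphi_{xx}$, and hence $p_x$ and $p_{xx}$, tend to zero as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
Put $y=\varphi_x$ and $z=\varphi_{xx}$. Equation \eqref{profile} and its derivative read
\begin{align}
py_x&=-cy-D'(\varphi)y^2-f(\varphi),\label{eqy}\\
pz_x&=-cz-3D'(\varphi)yz-D''(\varphi)y^3-f'(\varphi)y.\label{eqz}
\end{align}
Take any $\delta>0$ with $\delta\max D'\le c/2$. At a point where $|y|=\delta$ we have $pyy_x\le-c\delta^2/2+\delta|f(\varphi)|$, which is negative if $|x|$ is large. Thus, on a half-line near $+\infty$ or near $-\infty$, the function $y^2-\delta^2$ has negative derivative at each of its zeros. It therefore has at most one zero there, and eventually keeps a strict sign. The continuous function $y$ has a bounded primitive, so $|y|>\delta$ cannot hold on a half-line. Hence $|y|<\delta$ for large $|x|$, and $y\to0$.

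Now \eqref{eqz} gives $pzz_x=-c\delta^2+o(1)$, as $|x|\to\infty$, at points where $|z|=\delta$. Since $z$ has the bounded primitive $y$, the same argument shows that $z\to0$.
\end{proof}

\section{The spectral problem}\label{secproblem}

Linearization of \eqref{degRD} around $\varphi$ in the moving frame gives
\begin{equation}\label{opL}
\begin{aligned}
\cL u&=(pu)_{xx}+cu_x+f'(\varphi)u\\
&=(pu_x)_x+(c+p_x)u_x+(p_{xx}+f'(\varphi))u.
\end{aligned}
\end{equation}
Differentiating \eqref{profile}, we see that $\cL\varphi_x=0$ pointwise.

All function spaces are complex. We write $\langle u,v\rangle=\int_\R\bar uv\,dx$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and we set $H^2_a=\{u:e^{ax}u\in H^2\}$. By Lemma \ref{lemlimits} the coefficients in \eqref{opL} are bounded, so $\cL$ maps $H^2_a$ boundedly into $L^2_a$. As an operator in $L^2_a$ with domain $H^2_a$ it is closable, because the first line of \eqref{opL} is continuous from $L^2_{\loc}$ into distributions. Let $\overline{\cL}$ be its closure.

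\begin{definition}
The \emph{spectrum} $\sigma(\cL)_{|L^2_a}$ is the set of $\lambda\in\C$ for which $\lambda-\overline{\cL}$ has no bounded inverse defined on all of $L^2_a$. The front is \emph{spectrally stable in $L^2_a$} if $\sigma(\cL)_{|L^2_a}\subset\{\Re\lambda\le0\}$.
\end{definition}

\begin{remark}\label{remclosed}
Passing to the closure is unavoidable. For $\phi\in C_c^\infty$ let $u_n=e^{-ax}\phi(x-n)$. Since $p(+\infty)=0$, we have $\limsup_n\|\cL u_n\|_{L^2_a}\le C\|\phi\|_{H^1}$ with $C$ independent of $\phi$, whereas $\|u_n\|_{H^2_a}=\|\phi\|_{H^2}$. So the graph norm is not equivalent to the $H^2_a$-norm, and by the open mapping theorem $\cL$ is not closed on $H^2_a$. Without the closure, $\lambda-\cL$ would have a bounded, everywhere defined inverse for no $\lambda$ at all.
\end{remark}

\section{Energy estimate in an equivalent norm}\label{secenergy}

\subsection{Conjugated operators}

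Let $\omega\in C^2(\R;\R)$ and $g=\omega_x$. Replacing $\partial_x$ by $\partial_x-g$ in the second line of \eqref{opL}, we find
\begin{equation}\label{conj}
\cL_\omega v:=e^{\omega}\cL(e^{-\omega}v)=(pv_x)_x+\big(\beta v_x+\tfrac12\beta_xv\big)+Vv,
\end{equation}
where
\[
\beta=c+p_x-2pg,\qquad V=pg^2-(c+p_x)g+\tfrac12p_{xx}+f'(\varphi).
\]
The middle term of \eqref{conj} is skew-symmetric, so the energy associated with $\cL_\omega$ is
\[
Q(v):=\int_\R\big(-p|v_x|^2+V|v|^2\big)\,dx.
\]
Set $g_*:=(c+p_x)/(2p)\in C^1(\R)$. Completing the square gives
\begin{equation}\label{square}
\beta=2p(g_*-g),\qquad V=V_*+p(g-g_*)^2,
\end{equation}
where $V_*=\frac12p_{xx}+f'(\varphi)-pg_*^2$ does not depend on $\omega$. Thus \emph{the slope $g_*$ both removes the drift $\beta$ and minimizes the potential $V$}.

We call $\omega$ \emph{admissible} if $g=a$ outside a compact set. In that case $\beta$, $\beta_x$ and $V$ are bounded and continuous. Moreover, $\omega-ax$ is constant near each of $\pm\infty$, so multiplication by $e^\omega$ is an isomorphism from $L^2_a$ onto $L^2$ and from $H^2_a$ onto $H^2$. Consequently $\sigma(\cL)_{|L^2_a}$ is the $L^2$-spectrum of the closure of $\cL_\omega|_{H^2}$, for every admissible $\omega$.

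\subsection{The basic estimate}

\begin{proposition}\label{propenergy}
Let $a$ satisfy \eqref{conda}. For each $\epsilon>0$ there is an admissible $\omega$ such that
\[
Q(v)\le\epsilon\|v\|^2\qquad\text{for all }v\in H^1.
\]
\end{proposition}

\begin{proof}
Let $V_a$ be the potential corresponding to $g\equiv a$. By Lemma \ref{lemlimits}, its limits at $+\infty$ and $-\infty$ are the two negative numbers in \eqref{conda}. Choose $R$ so large that $V_a\le0$ for $|x|\ge R$ and $D(1)\pi^2/(4R^2)\le\epsilon$. Take $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$ and $\eta=1$ on $[-2R,2R]$, and let $\omega$ be a primitive of
\[
g=\eta g_*+(1-\eta)a.
\]
Then $\omega$ is admissible and $|g-g_*|\le|a-g_*|$ everywhere. By \eqref{square},
\begin{equation}\label{twofacts}
\beta=0\ \text{ for }|x|\le2R,\qquad\quad V\le V_a\le0\ \text{ for }|x|\ge R.
\end{equation}

Let $\theta$ be the continuous function equal to $0$ for $|x|\le R$, equal to $\pi/2$ for $|x|\ge2R$, and affine on the two remaining intervals. Given $v\in H^1$, put $v_1=v\cos\theta$ and $v_2=v\sin\theta$. Then
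\[
|v_1|^2+|v_2|^2=|v|^2,\qquad |v_{1,x}|^2+|v_{2,x}|^2=|v_x|^2+\theta_x^2|v|^2,
\]
and therefore
\begin{equation}\label{ims}
Q(v)=Q(v_1)+Q(v_2)+\int_\R p\,\theta_x^2|v|^2\,dx\le Q(v_1)+Q(v_2)+\epsilon\|v\|^2.
\end{equation}

Since $v_2$ vanishes for $|x|\le R$, \eqref{twofacts} gives $Q(v_2)\le0$.

The function $v_1$ vanishes for $|x|\ge2R$. By monotonicity of the front, $\psi:=-e^\omega\varphi_x$ is positive, and it solves $\cL_\omega\psi=0$. On $(-2R,2R)$ this equation reduces to $(p\psi_x)_x+V\psi=0$, by \eqref{twofacts}. Multiplying it by $|v_1|^2/\psi$ and integrating by parts, we obtain
\begin{equation}\label{jacobi}
Q(v_1)=\int_\R p\Big(\psi_x\Big(\frac{|v_1|^2}{\psi}\Big)_x-|v_{1,x}|^2\Big)dx
=-\int_\R p\,\psi^2\Big|\Big(\frac{v_1}{\psi}\Big)_x\Big|^2dx\le0.
\end{equation}
The assertion now follows from \eqref{ims}.
\end{proof}

\section{Spectral stability in the weighted space}\label{secweighted}

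\subsection{From the energy to the spectrum}

\begin{lemma}\label{lemspec}
Let $\omega$ be admissible and $\mu\in\R$. If $Q(v)\le\mu\|v\|^2$ for all $v\in H^1$, then $\sigma(\cL)_{|L^2_a}\subset\{\Re\lambda\le\mu\}$.
\end{lemma}

\begin{proof}
For $w\in H^2_{\loc}$ and real $\chi\in C_c^\infty$ we have the pointwise identities
\begin{align*}
\Re\big[\bar w_x(\chi^2w)_x\big]&=|(\chi w)_x|^2-\chi_x^2|w|^2,\\
\Re\big[\bar w\big(\beta(\chi^2w)_x+\tfrac12\beta_x\chi^2w\big)\big]&=\tfrac12(\beta\chi^2|w|^2)_x+\beta\chi\chi_x|w|^2.
\end{align*}
Hence one integration by parts in \eqref{conj} yields
\begin{equation}\label{cutoff}
\Re\langle w,\cL_\omega(\chi^2w)\rangle=Q(\chi w)+\int_\R(p\chi_x^2+\beta\chi\chi_x)|w|^2\,dx.
\end{equation}
For $v\in H^2$, the same computation with $\chi\equiv1$ gives $\Re\langle v,\cL_\omega v\rangle=Q(v)$.

Fix $\lambda$ with $\Re\lambda>\mu$. By the hypothesis and the Cauchy-Schwarz inequality,
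\[
\|(\lambda-\cL_\omega)v\|\ge(\Re\lambda-\mu)\|v\|,\qquad v\in H^2.
\]
This inequality passes to the closure. So $\lambda-\overline{\cL_\omega}$ is injective, its range is closed, and its inverse is bounded on that range. It remains to show that the range is dense.

Let $w\in L^2$ be orthogonal to $(\lambda-\cL_\omega)H^2$. In the sense of distributions,
\[
(pw)_{xx}=\big((p_x+\beta)w\big)_x+\big(\bar\lambda-V-\tfrac12\beta_x\big)w.
\]
Since $p$ is positive and $C^2$, and $p_x+\beta$ is $C^1$, this gives first $w\in H^1_{\loc}$ and then $w\in H^2_{\loc}$. Fix a real $\chi_0\in C_c^\infty$ with $\chi_0(0)=1$, and put $\chi(x)=\chi_0(x/n)$. Then $\chi^2w\in H^2$. Orthogonality, \eqref{cutoff} and the boundedness of $p$ and $\beta$ give
\[
\Re\lambda\,\|\chi w\|^2=\Re\langle w,\cL_\omega(\chi^2w)\rangle\le\mu\|\chi w\|^2+\frac Cn\|w\|^2.
\]
Letting $n\to\infty$, we get $(\Re\lambda-\mu)\|w\|^2\le0$. Hence $w=0$.
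\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

At $a=f'(0)/c$ the first expression in \eqref{conda} vanishes. The second equals $D(1)f'(0)^2/c^2-f'(0)+f'(1)$, which is negative by \eqref{speed}. So every slightly larger $a$ satisfies \eqref{conda}. For any $a$ satisfying \eqref{conda}, Proposition \ref{propenergy} and Lemma \ref{lemspec} show that $\sigma(\cL)_{|L^2_a}\subset\{\Re\lambda\le\epsilon\}$ for every $\epsilon>0$. Therefore $\sigma(\cL)_{|L^2_a}\subset\{\Re\lambda\le0\}$. \qed

\begin{remark}\label{remmax}
The domain of $\overline{\cL}$ is the maximal one, $\{u\in L^2_a:\cL u\in L^2_a\}$. To see this, fix $\lambda>\epsilon$ and take $\omega$ from Proposition \ref{propenergy}. As $\lambda-\overline{\cL}$ is onto, it suffices to show that a distributional solution $u\in L^2_a$ of $\cL u=\lambda u$ vanishes. The formal adjoint of $\cL_\omega$ is \eqref{conj} with $\beta$ replaced by $-\beta$, and it has the same energy $Q$. The last paragraph of the proof of Lemma \ref{lemspec}, applied to this adjoint and to $w=e^\omega u$, gives $u=0$.
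\end{remark}

\section{Discussion}\label{secdiscuss}

The existence of a spectral gap in $L^2_a$ is left open in \cite{LeP20}. One obtains it by keeping the last integral in \eqref{jacobi} instead of discarding it, in the spirit of the weighted Poincar\'e inequality of \cite{DLP24}.

\begin{proposition}
If $a$ satisfies \eqref{conda}, then $\sigma(\cL)_{|L^2_a}\subset\{\Re\lambda\le-\delta\}$ for some $\delta>0$.
\end{proposition}

\begin{proof}
Choose $\gamma,R_0>0$ with $V_a\le-\gamma$ outside $I=[-R_0,R_0]$. Let $Q_*$ and $\psi_*$ be the energy and the positive solution that correspond to $g=g_*$ on the whole line. By \eqref{profile},
\[
p\,\big(\log(p\psi_*^2)\big)_x=2f(\varphi)/|\varphi_x|-c.
\]
As $x\to+\infty$, Lemma \ref{lemlimits} gives $p\varphi_{xx}=o(\varphi)=o(f(\varphi))$, so \eqref{eqy} implies $f(\varphi)/|\varphi_x|\to c$. Hence $(\log(p\psi_*^2))_x\to+\infty$, and $1/(p\psi_*^2)$ is integrable at $+\infty$.

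Let $v\in H^1$ have compact support. Identity \eqref{jacobi} holds for $Q_*$, $\psi_*$ and $v$. Writing $(v/\psi_*)(x)=-\int_x^\infty(v/\psi_*)_x$ and using the Cauchy-Schwarz inequality, we get $\int_I|v|^2\le-C_1Q_*(v)$. On the other hand, $V_*\le V_a$ gives $Q_*(v)\le-\gamma\|v\|^2+C_2\int_I|v|^2$. Here $C_1,C_2>0$ do not depend on $v$. Thus
\[
Q_*(v)\le-2\delta\|v\|^2,\qquad 2\delta:=\gamma/(1+C_1C_2)\le\gamma.
\]
Now repeat the proof of Proposition \ref{propenergy} with $\epsilon=\delta$ and $R\ge R_0$. We have $Q(v_1)=Q_*(v_1)\le-2\delta\|v_1\|^2$ and $Q(v_2)\le-2\delta\|v_2\|^2$. By \eqref{ims}, $Q(v)\le-\delta\|v\|^2$ for all $v\in H^1$, and Lemma \ref{lemspec} applies.
\end{proof}

This does not conflict with $\cL\varphi_x=0$. The limit just computed shows that $|\varphi_x|/\varphi\to f'(0)/c<a$ at $+\infty$, so $\varphi_x\notin L^2_a$.

The second lower bound in \eqref{speed} serves only to make one exponent work at both ends of the line. In section \ref{secenergy} one may replace the constant $a$ by a smooth function equal to $0$ near $-\infty$ and to some $a_+>f'(0)/c$ near $+\infty$. The limits of $V_a$ become $f'(1)$ and $f'(0)-a_+c$, both negative, and the proofs are otherwise unchanged. Hence every monotone front with $c>c_*$ is spectrally stable in $\{u:(1+e^{a_+x})u\in L^2\}$.

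Finally, the argument depends on the sign of $\varphi_x$ and on the fact that a scalar second order operator can be symmetrized by a weight. We make no claim about systems, about the sharp front, or about nonlinear stability.

\end{document}
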